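\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\oo}{\infty}
\newcommand{\pa}{\prec_{\mathcal A}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Core decreasing functions and Hahn--Banach]{Core decreasing functions and the Hahn--Banach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Santacruz Hidalgo and Sinnamon proved that, over any measure space with a full ordered core, the down spaces of $L^1$ and $L^\oo$ are an exact Calder\'on couple with divisibility constant $1$, and that the same is true of their associate spaces. They also identified all exact interpolation spaces of both couples. A short proof of these results is given. The integral of a level function against a least core decreasing majorant is written as a supremum of finite sums of products of seminorms, and the Hahn--Banach theorem then supplies the required operators for both couples at once. The case of the half line is not assumed, and the Brudny\u\i--Krugljak theory is not used.
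\end{abstract}
\maketitle

\section{Introduction}\label{intro}

There are two useful ways to replace a function on the half line by a nonincreasing one. The \emph{level function} $f^o$ is the derivative of the least concave majorant of $x\mapsto\int_0^x|f|$, and the \emph{least decreasing majorant} $\widetilde g$ is the smallest nonincreasing function above $|g|$. They are linked by the inequality
\[
\int_0^\oo|fg|\le\int_0^\oo f^o\,\widetilde g.
\]
We show that the interpolation theory of both constructions can be read off from the right-hand side, and that this can be done directly on a general measure space.

The level function goes back to Halperin \cite{H} and Lorentz \cite{L}. For the down spaces it defines, and their duals, see \cite{Ssp,Stm}. Masty\l o and Sinnamon proved in \cite{MS1} that $(L^1,L^\oo\dn)$ is an exact Calder\'on couple on the line. Le\'snik \cite{Le} proved that the dual couple $(\widetilde{L^1},L^\oo)$ is a Calder\'on couple, and exactness was obtained in \cite{MS2}. In each case an operator taking $g$ to $f$ is built in three stages: from $g$ to a decreasing function, from there to a second decreasing function, and from that to $f$. For the dual couple the middle stage is the theorem of Bennett and Sharpley \cite{BS86} on monotone substochastic operators.

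Santacruz Hidalgo and Sinnamon \cite{SS} extended the theory to measure spaces with an ordered core, a notion from \cite{Snf}. They construct a measure on the half line and a pair of transfer operators, import the theorems just mentioned, and give separate arguments for the $K$-functional, the Calder\'on property and the divisibility constant of each couple. The interpolation spaces are then identified by a theorem of Brudny\u\i{} and Krugljak \cite{BK}. Transfer to the half line is also the method of the recent noncommutative theory \cite{Sa}.

The proof given here needs no transfer operators and none of these earlier interpolation theorems. One application of Lemma \ref{HB} replaces the three stages, for both couples, and the $K$-functionals, the divisibility constants and the interpolation spaces follow from it. Besides textbook facts about function spaces, we use only the Hahn--Banach theorem and the Yosida--Hewitt decomposition. Convexity arguments for orbits of operators are old, see Ryff \cite{R} and Sedaev and Semenov \cite{SeS}, as is the use of tensor products in interpolation, see Janson \cite{J}. A Hahn--Banach argument takes $g$ to $\widetilde g$ in \cite{MS2}. Our contribution is the observation that formula \eqref{key}, below, lets such an argument do all the work. Other borrowed ideas are credited where they occur.

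Section \ref{background} lists the standard facts we use. Section \ref{core} has two lemmas on core decreasing functions, and Section \ref{spaces} constructs $f^o$ and $\widetilde g$ and settles the duality statements. The interpolation results are in Section \ref{interp}. There, Theorems \ref{couples} and \ref{summ} together contain the main results of \cite{SS}, numbered 8.4 to 8.10 in that paper.

\begin{definition}[\cite{SS}] Let $(U,\Sigma,\mu)$ be a $\sigma$-finite measure space.
\begin{enumerate}[label=(\alph*)]
\item A \emph{full ordered core} is a family $\mathcal A\subseteq\Sigma$ of sets of finite measure that is a chain under inclusion, contains $\emptyset$, and contains a sequence with union $U$. Its members are \emph{core sets}.
\item For $u,v\in U$, write $u\le v$ if every core set containing $v$ contains $u$.
\item A $\sigma(\mathcal A)$-measurable $g:U\to[0,\oo]$ is \emph{core decreasing} if $g(u)\ge g(v)$ whenever $u\le v$. These functions form a cone $L^\downarrow$.
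\end{enumerate}
\end{definition}

\noindent\textbf{The Key Formula:} With $f^o$ and $\widetilde g$ taken relative to $\mathcal A$, we will see that
\begin{equation}\label{key}
\int_Uf^o\,\widetilde g\,d\mu=\sup\sum_{i=1}^n\frac1{\mu(I_i)}\int_{I_i}|f|\,d\mu\int_{I_i}\widetilde g\,d\mu,\qquad I_i=A_i\setminus A_{i-1},
\end{equation}
where the supremum is over all finite sequences $\emptyset=A_0\subset\dots\subset A_n$ of core sets with strictly increasing measures. What matters is that each term is a seminorm of $f$ times a seminorm of $g$.

\section{Notation and Background}\label{background}

Fix a $\sigma$-finite $(U,\Sigma,\mu)$ with $\mu(U)>0$ and a full ordered core $\mathcal A$. Scalars are real, functions that agree almost everywhere are identified, and $0/0=0\cdot\oo=0$. Integrals over subsets of $U$ are with respect to $\mu$, and $\int$ means $\int_U$.

\subsection{Function spaces}
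A \emph{Banach function space} is a Banach space $X$ of measurable functions in which $|f|\le|g|$ and $g\in X$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$. In such a space the sum of a norm convergent series of nonnegative functions is its pointwise sum. The space has the \emph{Fatou property} if $0\le f_n\uparrow f$ and $\sup_n\|f_n\|_X<\oo$ imply $f\in X$ and $\|f_n\|_X\uparrow\|f\|_X$. It is \emph{saturated} if there is no set of positive measure on which all its elements vanish. In that case its \emph{associate space} $X'$, with norm $\|g\|_{X'}=\sup\{\int|fg|:\|f\|_X\le1\}$, is a saturated Banach function space with the Fatou property. The Fatou property implies completeness and, for saturated $X$, it implies $X''=X$ with identical norms. The last statement is the Lorentz--Luxemburg theorem. See \cite[Chapter 15]{Z}.

Let $f^*$ be the nonincreasing rearrangement of $|f|$, and write $f\prec g$ if $\int_0^tf^*\le\int_0^tg^*$ for all $t>0$. Recall that $|f_n|\uparrow|f|$ implies $f_n^*\uparrow f^*$, and that
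\begin{equation}\label{HL}
\int|fk|\le\int_0^\oo f^*k^*\le\int_0^\oo g^*k^*\quad\text{if }f\prec g.
\end{equation}
A nonzero Banach function space $X$ is \emph{universally rearrangement invariant} (u.r.i.) if $f\prec g$ and $g\in X$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$. Then $L^1\cap L^\oo\subseteq X\subseteq L^1+L^\oo$ continuously, and $X'$ is also u.r.i. See \cite[Chapter 2]{BS}.

\subsection{Calder\'on couples}
If $X_0$ and $X_1$ are Banach function spaces, then so is $X_0+X_1$ under each of the equivalent norms
\[
K(f,t)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}:f=f_0+f_1\},\quad t>0.
\]
We put $K(f,0)=0$. For $(L^1,L^\oo)$ one has $K(f,t)=\int_0^tf^*$, and this integral is infinite if $f\notin L^1+L^\oo$.

An \emph{admissible contraction} is a linear map $T$ on $X_0+X_1$ that maps each $X_j$ into itself with norm at most $1$. It satisfies $K(Tf,t)\le K(f,t)$. A Banach space between $X_0\cap X_1$ and $X_0+X_1$ is an \emph{exact interpolation space} if every admissible contraction maps it into itself with norm at most $1$. These spaces form the class $\Int_1(X_0,X_1)$. They are Banach function spaces, since multiplication by a function bounded by $1$ is an admissible contraction.

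The pair $(X_0,X_1)$ is an \emph{exact Calder\'on couple} if $K(f,\cdot)\le K(g,\cdot)$ implies $f=Tg$ for some admissible contraction $T$. It has \emph{divisibility constant $1$} if, whenever $K(f,\cdot)\le\sum_{j=1}^\oo\omega_j$ with $\omega_j$ nonnegative and concave on $[0,\oo)$ and $\sum_j\omega_j(1)<\oo$, one can write $f=\sum_jf_j$ in $X_0+X_1$ with $K(f_j,\cdot)\le\omega_j$.

\subsection{The Yosida--Hewitt projection}
Taking the countably additive part of a bounded functional on $L^\oo$ defines a band projection $\Pi$ of $(L^\oo)^*$ onto $L^1$; see \cite{YH}. Thus $\Pi$ is linear, it sends the functional $\xi\mapsto\int f\xi$ to $f$ for each $f\in L^1$, and $|\Pi\Lambda|\le|\Lambda|$. Explicitly,
\begin{equation}\label{YH}
\int|\Pi\Lambda|\,\xi\le\sup\{\Lambda(\eta):|\eta|\le\xi\},\quad 0\le\xi\in L^\oo.
\end{equation}

\section{Core Decreasing Functions}\label{core}

The cone $L^\downarrow$ contains the nonnegative constants and is closed under countable sums, suprema and infima. So $\mathcal M=\{M:\chi_M\in L^\downarrow\}$ is closed under countable unions and intersections. It contains $U$, the core sets, and the level sets $\{g>y\}$ of each $g\in L^\downarrow$. Since any two points of $U$ are comparable, $\mathcal M$ is a chain. It follows that $\Gamma=\{\mu(M):M\in\mathcal M\}$ is closed in $[0,\oo]$, and that no member of $\mathcal M$ other than $U$ has infinite measure.

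The formula $g=\int_0^\oo\chi_{\{g>y\}}\,dy$ reduces integration against $g\in L^\downarrow$ to integration over members of $\mathcal M$. It also gives
\begin{equation}\label{layer}
\int_Mg=\int_0^\oo\min\big(\mu(M),\mu\{g>y\}\big)\,dy=\int_0^{\mu(M)}g^*,\quad M\in\mathcal M.
\end{equation}
Hence $\mathcal C=L^\downarrow\cap(L^1+L^\oo)$ consists of the core decreasing functions that are integrable on every core set. An element of $\mathcal C$ is determined by these integrals, because $\mathcal A$ is a $\pi$-system that generates $\sigma(\mathcal A)$ and contains a sequence covering $U$.

Write $f\pa h$ if $\int_A|f|\le\int_A|h|$ for all $A\in\mathcal A$. The first lemma is Hardy's lemma for this relation. Its proof is an almost everywhere version of that of \cite[Lemma 4.1]{SS}.

\begin{lemma}\label{hardy}
If $f\pa h$, $h$ is integrable on core sets, and $g\in L^\downarrow$, then $\int|f|g\le\int|h|g$.
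\end{lemma}
\begin{proof}
We may take $g=\chi_M$. By monotone and dominated convergence, it is enough to show that $M$ is, up to a null set, a countable union or a countable intersection of core sets. This is clear if $M=U$. Otherwise some core set contains $M$. Let $L$ be a countable union of core sets inside $M$, of largest possible measure, and let $N$ be a countable intersection of core sets containing $M$, of smallest possible measure. Up to null sets, each core set lies in $L$ or contains $N$, so it either misses or contains $N\setminus L$. The sets with this last property form a $\sigma$-algebra, so $M$ is one of them. As $L\subseteq M\subseteq N$, the set $M$ differs from $L$ or from $N$ by a null set.
\end{proof}

Let $\Omega$ be the set of continuous, nonnegative, concave functions on $[0,\oo)$ that vanish at $0$. They are nondecreasing. The next lemma takes the place of the measure and the operators of \cite[Section 6]{SS}, which are also built from the gaps in $\Gamma$.

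\begin{lemma}\label{realize}
For each $\omega\in\Omega$ there is a unique $w\in\mathcal C$ with $\int_Aw=\omega(\mu(A))$ for all $A\in\mathcal A$. It satisfies $\int_0^tw^*\le\omega(t)$ for all $t$. If $\omega_1'\le\omega_2'$, the corresponding functions satisfy $w_1\le w_2$.
\end{lemma}
\begin{proof}
The components of $[0,\mu(U)]\setminus\Gamma$ are bounded open intervals. Replace the right derivative $\omega'$ by its mean on each of them, and by $0$ beyond $\mu(U)$. The resulting function $\varphi$ is nonincreasing, and $\int_0^t\varphi\le\omega(t)$, with equality for finite $t\in\Gamma$. For $y>0$, the length $m(y)$ of the interval $\{\varphi>y\}$ lies in $\Gamma$. For each rational $q>0$ choose $M_q\in\mathcal M$ of measure $m(q)$, and put $w=\sup_qq\chi_{M_q}$. Then $\mu\{w>y\}=\sup_{q>y}m(q)=m(y)$, so $w^*=\varphi$ almost everywhere, and \eqref{layer} gives the required integrals. Increasing $\omega'$ increases $m$. It therefore enlarges the level sets of $w$, up to null sets, because they belong to the chain $\mathcal M$.
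\end{proof}

\section{Majorants, Level Functions and Down Spaces}\label{spaces}

In this section $X$ is a Banach function space such that $X$ and $X'$ contain $\chi_F$ whenever $\mu(F)<\oo$. Every u.r.i.\ space qualifies.

\begin{definition}[\cite{SS}]\label{defs}
Let $f$ be measurable.
\begin{enumerate}[label=(\alph*)]
\item The \emph{down space} $X\dn$ is defined by the finiteness of
\[
\|f\|_{X\dn}=\sup\Big\{\int|f|g:g\in L^\downarrow,\ \|g\|_{X'}\le1\Big\}.
\]
\item The \emph{least core decreasing majorant} $\widetilde f$ is the least $h\in L^\downarrow$, in the almost everywhere order, with $|f|\le h$. The space $\widetilde X=\{f:\widetilde f\in X\}$ has norm $\|\widetilde f\|_X$.
\item A \emph{level function} of $f$ is a $\phi\in L^\downarrow$ such that, for every $g\in L^\downarrow$,
\[
\int\phi g=\sup\Big\{\int|f|h:h\in L^\downarrow,\ h\pa g\Big\}.
\]
The set $X^o$ consists of those $f$ that have a level function $\phi\in X$. For u.r.i.\ $X$ this $\phi$ is unique, by Lemma \ref{level}, and $\|f\|_{X^o}=\|\phi\|_X$.
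\end{enumerate}
\end{definition}

The function $\widetilde f$ always exists. Indeed, the constant $\oo$ is a core decreasing majorant of $|f|$, and the essential infimum of all such majorants is the infimum of countably many of them. Minimality shows that $f\mapsto\widetilde f$ is subadditive, absolutely homogeneous and monotone in $|f|$, that $\|\widetilde f\|_\oo=\|f\|_\oo$, and that $0\le f_n\uparrow f$ implies $\widetilde{f_n}\uparrow\widetilde f$. Duality now follows as in \cite[Theorem 7.7]{SS}.

\begin{proposition}\label{dual}
We have $X\dn=(\widetilde{X'})'$ and $(X\dn)'=\widetilde{X'}$, with identical norms. Both are saturated Banach function spaces with the Fatou property. Also, $\widetilde X\subseteq X\subseteq X''\subseteq X\dn$, and $\|f\|_{X\dn}\le\|\phi\|_{X''}$ for any level function $\phi$ of $f$.
\end{proposition}
\begin{proof}
Replacing $g$ by $\widetilde g$ preserves $\|g\|_{\widetilde{X'}}$ and does not decrease $\int|fg|$. This gives the first identity. The space $\widetilde{X'}$ contains $\chi_A$ for all $A\in\mathcal A$ and inherits the Fatou property from $X'$, so the Lorentz--Luxemburg theorem gives the second. The inclusions are immediate, and the last inequality holds because $\int|f|g\le\int\phi g$ for $g\in L^\downarrow$.
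\end{proof}

Taking $g=1$ shows that $L^1\dn=L^1$. Put $D=L^\oo\dn$, so that $D'=\widetilde{L^1}$ and $(\widetilde{L^1})'=D$. Testing with $\chi_A/\mu(A)$, and using Lemma \ref{hardy} with $h$ constant, we find
\[
\|f\|_D=\sup_{A\in\mathcal A}\frac1{\mu(A)}\int_A|f|\le\|f\|_\oo.
\]
Consequently,
\begin{equation}\label{sum}
f\in L^1+D\quad\text{if and only if}\quad\sup_{A\in\mathcal A}\frac1{1+\mu(A)}\int_A|f|<\oo.
\end{equation}
For the ``if'' part, split $f$ into its parts on and off a core set of positive measure.

For $f\in L^1+D$, let $\omega_f$ be the least nonnegative concave function on $[0,\oo)$ such that $\omega_f(\mu(A))\ge\int_A|f|$ for all $A\in\mathcal A$. If $f=f_0+f_1$, then $t\mapsto\|f_0\|_1+t\|f_1\|_D$ is one such function. Moving a bounded part of $f_0$ into $f_1$ makes $\|f_0\|_1$ as small as we like, so $\omega_f\in\Omega$. Let $f^o\in\mathcal C$ be the function that Lemma \ref{realize} assigns to $\omega_f$. Then $f\pa f^o$, and \eqref{layer} and the minimality of $\omega_f$ give
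\begin{equation}\label{omega}
\int_0^t(f^o)^*=\omega_f(t)\le\|f_0\|_1+t\|f_1\|_D.
\end{equation}
In particular, $\|f^o\|_1\le\|f\|_1$ and $\|f^o\|_\oo\le\|f\|_D$.

Since $\int_A|f|\le\int_0^{\mu(A)}f^*$, minimality also gives $f^o\prec f$. For $w\in\mathcal C$ we thus have $w\pa w^o\prec w$, so $w^o=w$ by \eqref{layer}. As $f\pa h$ implies $\omega_f\le\omega_h$, it follows from \eqref{omega} and \eqref{layer} that
\begin{equation}\label{same}
\text{the relations $\pa$ and $\prec$ coincide on $\mathcal C$.}
\end{equation}

To core sets $\emptyset=A_0\subset\dots\subset A_n$ with strictly increasing measures we attach the \emph{averaging operator}
\[
Jf=\sum_{i=1}^n\Big(\frac1{\mu(I_i)}\int_{I_i}f\Big)\chi_{I_i},\qquad I_i=A_i\setminus A_{i-1}.
\]
It is a contraction on $L^1$ and on $L^\oo$, so $Jf\prec f$. It maps $L^\downarrow$ into itself, and $\int gJf=\int fJg$ for $f,g\ge0$. Taking $\widetilde g$ in place of $g$ in the next lemma gives \eqref{key}.

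\begin{lemma}\label{level}
If $f\in L^1+D$ and $g\in L^\downarrow$, then
\begin{equation}\label{avg}
\int f^og=\sup_J\int|f|\,Jg,
\end{equation}
and $f^o$ is the unique level function of $f$. A function outside $L^1+D$ has no level function in $L^1+L^\oo$.
\end{lemma}
\begin{proof}
Let $P_J$ be the polygonal function that joins the points $(\mu(A_i),\int_{A_i}|f|)$ and is constant after the last one. Extend $P_J$ and $\omega_f$ to $t=\oo$ by their limits. Then $P_J\le\omega_f$ by concavity. For $M\in\mathcal M$,
\[
\int_MJ|f|=P_J(\mu(M))\quad\text{and}\quad\int_Mf^o=\omega_f(\mu(M)),
\]
the first because $\mathcal M$ is a chain and the second by \eqref{layer} and \eqref{omega}. Integrating over the level sets of $g$ gives $\int gJ|f|\le\int gf^o$.

For a finite family of core sets $A$, the least nonnegative concave function above the points $(\mu(A),\int_A|f|)$ is one of the $P_J$. These concave polygons increase with the family, so their supremum is concave and therefore equals $\omega_f$. Choose an increasing sequence $P_{J_n}$ of them that converges to $\omega_f$ at the rationals, and hence on $[0,\oo]$. By monotone convergence, $\int gJ_n|f|\uparrow\int gf^o$ for all $g\in L^\downarrow$. This proves \eqref{avg}.

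The values of $J_n|f|$ are the slopes of $P_{J_n}$, which decrease. So $J_n|f|$ is a nonnegative combination of characteristic functions of core sets. If $h\in L^\downarrow$ and $h\pa g$, this and Lemma \ref{hardy} give
\[
\int|f|h\le\int f^oh=\lim_n\int hJ_n|f|\le\lim_n\int gJ_n|f|=\int f^og.
\]
We may take $h=Jg$ here, by \eqref{layer}, so \eqref{avg} shows that $f^o$ is a level function of $f$. Any other has the same integrals over core sets, so it equals $f^o$. Finally, any level function $\phi$ of any measurable $f$ satisfies $f\pa\phi$, so the last assertion follows from \eqref{sum}.
\end{proof}

The next proof follows \cite[Theorem 8.2]{SS}, with finite averages in place of the averaging operators of \cite{Stm}.

\begin{proposition}\label{downlev}
If $X$ is u.r.i., then $X\dn=(X'')^o$ with identical norms, and $X\subseteq X^o$.
\end{proposition}
\begin{proof}
Let $f\in X\dn$. Since $\int_A|f|\le\|f\|_{X\dn}\|\chi_A\|_{X'}$ and $L^1\cap L^\oo$ embeds in $X'$, \eqref{sum} gives $f\in L^1+D$. If $\|k\|_{X'}\le1$, then $Jk^o\in L^\downarrow$ and $Jk^o\prec k^o\prec k$, so Lemmas \ref{hardy} and \ref{level} give
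\[
\int f^o|k|\le\int f^ok^o=\sup_J\int|f|\,Jk^o\le\|f\|_{X\dn}.
\]
Thus $\|f^o\|_{X''}\le\|f\|_{X\dn}$. The converse is in Proposition \ref{dual}. The inclusion $X\subseteq X^o$ holds because $f^o\prec f$.
\end{proof}

\section{Interpolation}\label{interp}

Fix a strictly positive $\rho\in L^\downarrow\cap L^1\cap L^\oo$. For instance, take $\rho=\sum_nc_n\chi_{A_n}$, with core sets $A_n$ covering $U$ and sufficiently small $c_n>0$. Our space of test functions is $S=\rho L^\oo$. It is contained in each of $L^1$, $L^\oo$, $D$ and $\widetilde{L^1}$.

\begin{lemma}\label{HB}
Let $X_0$ and $X_1$ be saturated Banach function spaces with the Fatou property such that $S\subseteq X_0'\cap X_1'$, and put $E=X_0+X_1$. Suppose $p:E\times S\to[0,\oo]$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item\label{HBa} $p(h,k)$ is the pointwise supremum of a family of finite sums $\sum_ip_i(h)q_i(k)$, with $p_i$ seminorms on $E$ and $q_i$ seminorms on $S$;
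\item\label{HBb} $p(h,k)\le\|h\|_{X_j}\|k\|_{X_j'}$ for $h\in X_j$, $k\in S$ and $j=0,1$.
\end{enumerate}
If $f,g\in E$ and $\int fk\le p(g,k)$ for all $k\in S$, then $f=Tg$ for some admissible contraction $T$.
\end{lemma}
\begin{proof}
By \ref{HBa}, $p$ is subadditive in $h$, so it is finite by \ref{HBb}. If $g=0$ then $f=0$, so assume $g\ne0$. Let $\mathcal B$ be the set of bilinear forms $B$ on $E\times S$ with $|B|\le p$. View them as linear functionals on the algebraic tensor product $E\otimes S$, and define a seminorm there by $\nu(z)=\sup_{B\in\mathcal B}|B(z)|$.

Fix $h$, $k$ and one of the sums in \ref{HBa}. The Hahn--Banach theorem gives linear functionals $\alpha_i$ and $\beta_i$ with $|\alpha_i|\le p_i$, $|\beta_i|\le q_i$, $\alpha_i(h)=p_i(h)$ and $\beta_i(k)=q_i(k)$. The form $\sum_i\alpha_i\otimes\beta_i$ is in $\mathcal B$ and agrees with the chosen sum at $(h,k)$. Therefore
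\[
\nu(h\otimes k)=p(h,k).
\]
The hypothesis now says that the functional $g\otimes k\mapsto\int fk$ on the subspace $g\otimes S$ is dominated by $\nu$. Extending it by the Hahn--Banach theorem, we get $B\in\mathcal B$ with $B(g,k)=\int fk$ for all $k\in S$.

For $h\in E$, the functional $\Lambda_h(\xi)=B(h,\rho\xi)$ is bounded on $L^\oo$, by \ref{HBb}. Put $Th=(\Pi\Lambda_h)/\rho$. Then $T$ is linear and $Tg=f$. If $h\in X_j$ and $0\le k\in S$, then \eqref{YH} and \ref{HBb} give
\[
\int|Th|\,k\le\sup_{|k'|\le k}B(h,k')\le\|h\|_{X_j}\|k\|_{X_j'}.
\]
Every $0\le k\in X_j'$ is the increasing limit of the functions $\min(k,n\rho)\in S$. Hence $\|Th\|_{X_j}=\|Th\|_{X_j''}\le\|h\|_{X_j}$.
\end{proof}

To treat the two couples together, write $f^\bullet=f^o$ when $(X_0,X_1)=(L^1,D)$ and $f^\bullet=\widetilde f$ when $(X_0,X_1)=(\widetilde{L^1},L^\oo)$.

\begin{theorem}\label{couples}
Each of $(L^1,L^\oo\dn)$ and $(\widetilde{L^1},L^\oo)$ is an exact Calder\'on couple with divisibility constant $1$, and its $K$-functional is $K(f,t)=\int_0^t(f^\bullet)^*$.
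\end{theorem}
\begin{proof}
For $f\in E=X_0+X_1$ we have $\int_0^t(f^\bullet)^*\le K(f,t)$. This is \eqref{omega} for the first couple, and it follows from $\widetilde f\le\widetilde{f_0}+\|f_1\|_\oo$ for the second. In particular, $f^\bullet\in\mathcal C$.

\textbf{The operators.} Let $p(h,k)=\int h^o\,\widetilde k$ for the first couple and $p(h,k)=\int k^o\,\widetilde h$ for the second. Condition \ref{HBa} of Lemma \ref{HB} is formula \eqref{key}. For $a\in L^1+D$ and measurable $b$, Lemma \ref{hardy} and H\"older's inequality give
\[
\int|ab|\le\int|a|\,\widetilde b\le\int a^o\,\widetilde b\le\min\big(\|a\|_1\|b\|_\oo,\ \|a\|_D\|b\|_{\widetilde{L^1}}\big).
\]
This proves condition \ref{HBb}, and shows that $\int fk\le p(f,k)$. If $f^\bullet\pa g^\bullet$, then $p(f,k)\le p(g,k)$ by Lemma \ref{hardy}. So, for $f,g\in E$, Lemma \ref{HB} shows that
\begin{equation}\label{orbit}
f^\bullet\pa g^\bullet\quad\text{implies}\quad f=Tg\text{ for some admissible contraction }T.
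\end{equation}

\textbf{The $K$-functional.} Let $w\in\mathcal C$, $t>0$ and $y=w^*(t)$, and write $w=(w-y)^++\min(w,y)$. The first term is core decreasing, so its norm in $X_0$ is its integral, $\int_0^tw^*-ty$. The second has norm at most $y$ in $X_1$. Thus $w\in E$ and $K(w,t)\le\int_0^tw^*$. Since $w^\bullet=w$ on $\mathcal C$, we may apply \eqref{orbit} with $g=f^\bullet$ to get
\[
K(f,t)\le K(f^\bullet,t)\le\int_0^t(f^\bullet)^*.
\]
This proves the formula for $K$. In view of \eqref{same}, statement \eqref{orbit} is now the exact Calder\'on property.

\textbf{Divisibility.} We argue as in \cite[Lemma 3.2]{MS2}. Suppose $K(f,\cdot)\le\sum_j\omega_j$ and $\sum_j\omega_j(1)<\oo$. Both conditions survive if $\omega_j$ is replaced by $\min(\omega_j,K(f,\cdot))$, so we may assume $\omega_j\in\Omega$. Let $w_j$ correspond to $\omega_j$ in Lemma \ref{realize}. Then $K(w_j,\cdot)\le\omega_j$, so $\sum_jw_j$ converges in $E$ to some $w\in\mathcal C$. For each core set $A$,
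\[
\int_Af^\bullet=K(f,\mu(A))\le\sum_j\omega_j(\mu(A))=\int_Aw.
\]
By \eqref{orbit}, $f=Tw=\sum_jTw_j$, and $K(Tw_j,\cdot)\le\omega_j$.
\end{proof}

Calder\'on's theorem \cite{Ca} is one part of the main theorem. It could simply be quoted, but it also follows from Lemma \ref{HB}.

\begin{proposition}[Calder\'on]\label{cal}
The couple $(L^1,L^\oo)$ is an exact Calder\'on couple.
\end{proposition}
\begin{proof}
Given disjoint sets $F_1,\dots,F_n$ of finite positive measure, lay intervals of lengths $\mu(F_i)$ end to end from $0$. Let $Rh$ equal the mean of $|h|$ over $F_i$ on the $i$th interval, and $0$ beyond the last. Then $Rh\prec h$, and if $h$ is simple and integrable we can choose the sets so that $Rh=h^*$. By \eqref{HL} and monotone convergence,
\[
p(h,k)=\int_0^\oo h^*k^*=\sup_{R_1,R_2}\int_0^\oo(R_1h)(R_2k).
\]
So $p$ satisfies both conditions of Lemma \ref{HB}. If $f\prec g$, then $\int fk\le p(g,k)$ by \eqref{HL}, and the lemma applies.
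\end{proof}

For this third couple, let $f^\bullet=f^\sharp$ be the function that Lemma \ref{realize} assigns to $t\mapsto\int_0^tf^*$. For all three couples we then have
\begin{equation}\label{three}
\int_Af^\bullet=K(f,\mu(A))\quad(A\in\mathcal A),\qquad w^\bullet=w\ \text{ and }\ K(w,t)=\int_0^tw^*\quad(w\in\mathcal C).
\end{equation}
This lets us pass directly between their interpolation spaces.

\begin{lemma}\label{pass}
Let $Y$ be an exact interpolation space for one of the three couples. Let $(X_0,X_1)$ be any of the three, with its map $f\mapsto f^\bullet$. Then $Y^\bullet=\{f\in X_0+X_1:f^\bullet\in Y\}$, with norm $\|f^\bullet\|_Y$, is in $\Int_1(X_0,X_1)$.
\end{lemma}
\begin{proof}
Suppose $w_1,w_2\in\mathcal C$, $w_1\pa w_2$ and $w_2\in Y$. By \eqref{same}, \eqref{three} and the Calder\'on property, $w_1\in Y$ and $\|w_1\|_Y\le\|w_2\|_Y$.

Now let $K$ refer to $(X_0,X_1)$. If $K(f,\cdot)\le K(g,\cdot)$ and $g\in Y^\bullet$, it follows that $f\in Y^\bullet$ and $\|f\|_{Y^\bullet}\le\|g\|_{Y^\bullet}$. Taking $f=Tg$ gives the interpolation inequality. Taking $g$ to be a large multiple of $\chi_A$, for a core set $A$ of positive measure, gives $X_0\cap X_1\subseteq Y^\bullet$.

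By \eqref{three}, $\|\cdot\|_{Y^\bullet}$ is absolutely homogeneous and vanishes only at $0$. Suppose $\sum_n\|f_n\|_{Y^\bullet}<\oo$. Then $w=\sum_nf_n^\bullet$ lies in $Y\cap L^\downarrow\subseteq\mathcal C$, and $\sum_nK(f_n,\mu(A))=\int_Aw<\oo$ for all $A\in\mathcal A$. So $\sum_nf_n$ converges in $X_0+X_1$ to an $f$ with $f^\bullet\pa w$, and hence $\|f\|_{Y^\bullet}\le\sum_n\|f_n\|_{Y^\bullet}$. This gives the triangle inequality and, applied to the tails of the series, completeness.
\end{proof}

We can now prove the main theorem. Parts (a) to (f) are \cite[Theorem 8.10]{SS}, and part (g) is the characterization stated in the abstract of that paper.

\begin{theorem}\label{summ}
Let $X$, $Y$ and $Z$ be Banach function spaces over $U$.
\begin{enumerate}[label=(\alph*)]
\item\label{sa} $X\in\Int_1(L^1,L^\oo)$ exactly when $X$ is u.r.i.
\item\label{sb} $Y\in\Int_1(L^1,L^\oo\dn)$ exactly when $Y=X^o$ for some u.r.i.\ space $X$.
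\item\label{sc} $Z\in\Int_1(\widetilde{L^1},L^\oo)$ exactly when $Z=\widetilde X$ for some u.r.i.\ space $X$.
\item\label{sd} Suppose $\chi_F\in X\cap X'$ whenever $\mu(F)<\oo$. Then $(X\dn)'=\widetilde{X'}$, $X\dn=(\widetilde{X'})'$, $\widetilde X\subseteq X\subseteq X''\subseteq X\dn$ and $(X'')^o\subseteq X\dn$.
\item\label{se} For u.r.i.\ $X$, we have $X\dn=(X'')^o$ and $X\subseteq X^o$.
\item\label{sf} For u.r.i.\ $X$ with the Fatou property, we have $X\dn=X^o$.
\item\label{sg} The members of $\Int_1(L^1,L^\oo\dn)$ with the Fatou property are exactly the spaces $X\dn$ with $X$ u.r.i. The members of $\Int_1(\widetilde{L^1},L^\oo)$ with the Fatou property are exactly the spaces $(X\dn)'$ with $X$ u.r.i.
\end{enumerate}
All these equalities of spaces hold with identical norms.
\end{theorem}
\begin{proof}
Part \ref{sa} follows from Proposition \ref{cal}, together with the fact that $Tf\prec f$ for each admissible contraction $T$ of $(L^1,L^\oo)$. Part \ref{sd} is Proposition \ref{dual}, and \ref{se} is Proposition \ref{downlev}. Part \ref{sf} follows from \ref{se}, since $X''=X$.

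For \ref{sb} and \ref{sc}, first let $X$ be u.r.i. Then $X^o\subseteq L^1+D$ by Lemma \ref{level}, and $\widetilde X\subseteq\widetilde{L^1}+L^\oo$ because this sum contains $\mathcal C$. So $X^o$ and $\widetilde X$ are the spaces $X^\bullet$ of Lemma \ref{pass}, and they are exact interpolation spaces. Conversely, let $Y$ be an exact interpolation space for either couple of Theorem \ref{couples}. By Lemma \ref{pass} and \ref{sa}, $X=Y^\sharp$ is u.r.i. By \eqref{three}, $X$ and $Y$ contain the same elements of $\mathcal C$, with the same norms. Since $f$ and $f^\bullet$ have the same $K$-functional, the Calder\'on property shows that $f\in Y$ if and only if $f^\bullet\in Y$, and that
\[
\|f\|_Y=\|f^\bullet\|_Y=\|f^\bullet\|_X.
\]
That is, $Y=X^o$ for the first couple and $Y=\widetilde X$ for the second.

For \ref{sg}, suppose this $Y$ has the Fatou property. Let $0\le f_n\uparrow f$, with $(f_n)$ bounded in $X=Y^\sharp$. By Lemma \ref{realize}, the functions $f_n^\sharp$ increase. Their limit $w$ is in $Y$, and $\|f_n\|_X\uparrow\|w\|_Y$. By monotone convergence, $\int_0^{\mu(A)}f^*=\int_Aw<\oo$ for all $A\in\mathcal A$, so $f\in L^1+L^\oo$ and $f^\sharp=w$. Thus $X$ has the Fatou property. For the first couple, \ref{sf} gives $Y=X\dn$. For the second, \ref{sd} gives $Y=\widetilde{X''}=(X'\dn)'$, and $X'$ is u.r.i. Conversely, if $X$ is any u.r.i.\ space, then $X\dn=(X'')^o$ and $(X\dn)'=\widetilde{X'}$ are exact interpolation spaces by \ref{sb} and \ref{sc}, and they have the Fatou property by Proposition \ref{dual}.
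\end{proof}

\end{document}
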